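# On the Uniqueness Theorem of Eskin and Ralston for Moving Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin and Ralston gave conditions under which an obstacle moving inside a fixed cylinder is determined by the Cauchy data of a hyperbolic equation on part of the cylinder's boundary. We give a short proof of their theorem in its full generality. The proof rests on local unique continuation and the well-posedness of the mixed problem. It uses neither fundamental solutions nor propagation of singularities.

## §1. Introduction

This note gives a short proof of the theorem of Eskin and Ralston [ER, Theorem 4.1] on recovering a moving boundary from measurements on a fixed one. Write $z=(x,t)\in\mathbb R^n\times\mathbb R$, and let

$$Lu=\partial_t^2u-2a\cdot\nabla_x\partial_tu-\nabla_x\cdot A\nabla_xu-L_1u,$$

where $L_1$ has order one and $A$ is symmetric with $A\ge\delta I$, $\delta>0$. The coefficients are real, bounded, smooth, and analytic in $t$, meaning that locally they have smooth extensions holomorphic in $t$. The operator $L$ and its formal adjoint $L^*$ have the same characteristic form

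$$p_2(\xi,\tau)=\tau^2-2\tau\,a\cdot\xi-\xi\cdot A\xi=(\xi,\tau)\cdot B(\xi,\tau),$$

whose dependence on $z$ we suppress. A hypersurface is *time-like* if its normal $\nu$ satisfies $p_2(\nu)<0$, and a vector $e$ is *time-like* if $e\cdot B^{-1}e>0$.

Fix the cylinder $C=\{|x|<\rho\}\times\mathbb R$. Its boundary is time-like because $A>0$. Call a connected open set $Q\subset\mathbb R^{n+1}$ *admissible* if it has smooth time-like boundary and its complement $Q^c$, the moving obstacle, lies in $C$. For $f\in C_c^\infty(\partial C)$ let $u_Q^f$ solve

$$Lu=0\text{ in }Q\cap C,\qquad u=0\text{ on }\partial Q,\qquad u=f\text{ on }\partial C,\qquad u=0\text{ for }t\ll0.$$

The problem is to recover $Q$ from the Cauchy data $(f,\partial_\nu u_Q^f)$ on part of $\partial C$.

Stefanov [St] showed that this can be impossible, even for periodic motion. Eskin and Ralston proved that it is possible when $Q$ is the image of a stationary domain under a diffeomorphism with uniformly time-like trajectories and bounded spatial Jacobian. The precise statement is Theorem 3.1 below.

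Their proof has three parts. Given two different domains with the same data, it first builds regions which reach one of the obstacles and are exhausted by time-like surfaces, using tubes, convex hulls, caps and smoothing. It then shows by unique continuation and duality that the two Green's functions agree on these regions. Finally it obtains a contradiction from the reflection of singularities at the obstacle.

We keep the duality argument, which takes a few lines, and replace the other two parts. The geometric construction is replaced by minimizing the function $|y-y_0|+\epsilon\log(1+t^2)$ over an obstacle. Reflection of singularities is replaced by uniqueness for the mixed problem *inside* that obstacle. In §2 we state the two general theorems that we quote, both of which are also needed in [ER]. The proof is in §3, which ends with two variations that need no further argument.

Among earlier results, Cooper and Strauss treated moving convex obstacles (see [CS]), and Stefanov [St] treated obstacles which are at rest for large $|t|$. We know of no earlier proof of Theorem 3.1 other than the one in [ER], from which we take the plan of continuing up to a first contact and then using duality. Continuation through a family of noncharacteristic surfaces goes back to John [J]. The use of a Dirichlet problem inside an obstacle is in the spirit of Schiffer's argument for stationary obstacles (see [LP] and [Is]).

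## §2. The Mixed Problem and Unique Continuation

This section collects the facts about $L$ that we need. Throughout, $P$ stands for either $L$ or $L^*$.

**Theorem 2.1** ([Hö, Theorem 24.1.1]). *Let $X\subset\overline C$ be the closure of an open set with smooth time-like boundary. For $g\in C_c^\infty(X)$ and $f\in C_c^\infty(\partial X)$ there is exactly one $u\in C^\infty(X)$ with*

$$Pu=g,\qquad u|_{\partial X}=f,\qquad u=0\text{ for }t\ll0.$$

*Let $\theta$ be a smooth function with $p_2(d\theta)>0$ which equals $t$ outside a compact set, and let $b\in\mathbb R$. If $f$ and $g$ vanish where $\theta<b$, then so does $u$. The same statements hold with $t\gg0$ and $\theta>b$.*

We call these two solutions *forward* and *backward*. Let $u$ be the forward solution of $Lu=0$, $u|_{\partial X}=f$, and let $v$ be the backward solution of $L^*v=g$, $v|_{\partial X}=0$. For a smooth vector field $c$ depending only on $L$,

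$$uL^*v-vLu=\operatorname{div}_z\,(uB\nabla_zv-vB\nabla_zu+uv\,c).$$

The field in parentheses has compact support. On $\partial X$ we have $v=0$ and $\nabla_zv=(\partial_\nu v)\nu$, where $\nu$ is the outward unit normal. Hence

$$\int_X g\,u\,dz=\int_{\partial X}f\,p_2(\nu)\,\partial_\nu v\,dS.\tag{1}$$

**Theorem 2.2** (Robbiano–Zuily [RZ], Tataru [T]). *Let $w$ be a smooth solution of $Pw=0$ near a point $z\in\operatorname{supp}w$. If $\psi$ is smooth near $z$ and $p_2(d\psi)<0$ at $z$, then the restriction of $\psi$ to $\operatorname{supp}w$ does not have a local minimum at $z$.*

This is local unique continuation across a time-like surface, and for analytic coefficients it is Holmgren's theorem. The transversal ellipticity required in [RZ] holds because $p_2(\xi,0)=-\xi\cdot A\xi$ is definite. The pseudoconvexity condition there is then vacuous for noncharacteristic surfaces (see [LL, §1.2]).

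## §3. Recovery of the Moving Boundary

**§3.1.** Let $Q$ be admissible, with connected sections $\Omega_t=\{x:(x,t)\in Q\}$. As in [ER], we assume that there is a smooth family of diffeomorphisms $\Psi^t$ of $\mathbb R^n$ such that

(i) $\Psi^t(\Omega_0)=\Omega_t$;

(ii) $\Psi^0$ is the identity on $\Omega_0$, and every $\Psi^t$ is the identity near $\{|y|=\rho\}$;

(iii) $(\partial_t\Psi^t,1)\cdot B^{-1}(\Psi^t,t)\,(\partial_t\Psi^t,1)\ge\delta$ on $\Omega_0\times\mathbb R$;

(iv) $\|\partial_y\Psi^t\|\le M$ on $\Omega_0\times\mathbb R$.

Condition (iii) says that the trajectories are uniformly time-like. (In the arXiv version of [ER] the sign of this inequality is misprinted.) We put $\Phi(y,t)=(\Psi^t(y),t)$.

**Theorem 3.1** (Eskin–Ralston). *Let $Q$ be as above, let $R$ be any admissible domain, and let $\Gamma$ be a nonempty open subset of $\{|x|=\rho\}$. If*

$$\partial_\nu u_Q^f=\partial_\nu u_R^f\ \text{ on }\Gamma\times\mathbb R\qquad\text{for all }f\in C_c^\infty(\Gamma\times\mathbb R),$$

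*then $R=Q$.*

Proof. Suppose that $R\ne Q$.

*Step 1: the region reached by unique continuation.* Let $U\subset\Omega_0$ be an open ball centered on $\Gamma$ with $U\cap\{|y|=\rho\}\subset\Gamma$, and set

$$\Omega=(\Omega_0\cap\{|y|<\rho\})\cup U,\qquad Q'=\Phi(\Omega\times\mathbb R).$$

The set $\Omega$ is connected, since for $\rho'$ slightly less than $\rho$ the radial retraction onto $\{|y|\le\rho'\}$ takes paths in $\Omega_0$ to paths in $\Omega_0$. By (i) and (ii),

$$\Phi(C)=C,\qquad Q'\cap C=Q\cap C,\qquad Q'\cap\partial C\subset\Gamma\times\mathbb R.\tag{2}$$

Let $\mathcal N$ be the set of smooth functions $w$ on $Q\cap R\cap\overline C$ which solve $Lw=0$ or $L^*w=0$ and have $w=\partial_\nu w=0$ on $\Gamma\times\mathbb R$. Since $\partial C$ is noncharacteristic, each such $w$ vanishes to infinite order on $\Gamma\times\mathbb R$. Extending it by zero, we regard it as a smooth solution in $Q'\cap R$. Let $D$ be the largest open subset of $Q'\cap R$ on which all $w\in\mathcal N$ vanish. It contains $Q'\setminus\overline C$.

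We will use the following observation twice.

> $(*)$ Let $\psi$ be continuous on $\mathbb R^{n+1}$ and tend to $+\infty$ at infinity. Suppose that $E=\{\psi<0\}$ lies in $Q'\cap R$, and that near each point of $E\setminus D$ the function $\psi$ is smooth with $p_2(d\psi)<0$. Then $E\subset D$.

Indeed, suppose that the support of some $w\in\mathcal N$ contains a point $z_1\in E$. The set $\{\psi\le\psi(z_1)\}$ is a compact subset of $Q'\cap R$, so $\psi$ attains a minimum on $\operatorname{supp}w$. The minimum point lies in $E\setminus D$, contrary to Theorem 2.2.

*Step 2: $D$ reaches an open piece of one of the boundaries.* We claim that $Q$ and $R$ can be labeled $Q_1$ and $Q_2$, in some order, so that there are a point $z_0\in\partial Q_2$ and an open neighborhood $V$ of $z_0$ with

$$V\subset Q_1\cap C,\qquad V\cap Q_2\subset D.\tag{3}$$

Let $G$ be the interior of $\{y\in\Omega:\Phi(y,t)\in D\text{ for all }t\}$. It contains $U\cap\{|y|>\rho\}$, so it is not empty.

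If $G=\Omega$, then $Q\cap C\subset D\subset R$, and so $Q\subset R$. As $R$ is connected and different from $Q$, it contains a point $z_0\in\partial Q$. Then (3) holds with $Q_1=R$, $Q_2=Q$ and $V=R\cap C$.

If $G\ne\Omega$, then $G$ has a boundary point in $\Omega$. Taking $y_0\in G$ close to that point, we get a ball $\{|y-y_0|<r\}$ which is contained in $\Omega$ but not in $G$. Thus $\Phi(y_1,t_1)\notin D$ for some $y_1$ in this ball and some $t_1$. Define $\varphi$ on $\mathbb R^{n+1}$ by

$$\varphi(\Phi(y,t))=|y-y_0|-r+\epsilon\log(1+t^2).$$

This function tends to $+\infty$ at infinity, is nonnegative outside $Q'$, and is smooth off the curve $\ell=\Phi(\{y_0\}\times\mathbb R)$, which lies in $D$. Fix $\epsilon>0$ so small that $\varphi(\Phi(y_1,t_1))<0$ and

$$p_2(d\varphi)<0\quad\text{on }Q\setminus\ell.\tag{4}$$

We check in §3.2 that (iii) and (iv) give (4) for all small $\epsilon$.

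The set $\{\varphi<0\}$ is not contained in $D$, so by $(*)$ it is not contained in $R$. Hence $\varphi$ has a negative minimum $m$ on $R^c$, attained at a point $z_0\in(Q\cap C)\setminus\ell$. Since $d\varphi(z_0)\ne0$, this point lies on $\partial R$. By Lagrange multipliers, we can write $R=\{s<0\}$ near $z_0$ with a smooth defining function $s$ such that $ds(z_0)=d\varphi(z_0)$.

We now splice $s$ into $\varphi-m$. Take $\chi\in C_c^\infty(\mathbb R^{n+1};[0,1])$ equal to 1 near the origin, let $\chi_\eta(z)=\chi((z-z_0)/\eta)$, and put

$$\psi=(1-\chi_\eta)(\varphi-m)+\chi_\eta s.$$

The function $s-(\varphi-m)$ and its differential vanish at $z_0$, so $d\psi-d\varphi=O(\eta)$. For small $\eta$, therefore, $\chi_\eta$ is supported in $(Q\cap C)\setminus\ell$ and $\psi$ also satisfies (4). On $R^c$ the function $\psi$ is a convex combination of nonnegative functions, and outside $Q'$ it equals $\varphi-m>0$. Thus $\{\psi<0\}\subset Q'\cap R$, and $(*)$ gives $\{\psi<0\}\subset D$. Since $\psi=s$ near $z_0$, this proves (3) with $Q_1=Q$ and $Q_2=R$.

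*Step 3: the contradiction.* We first choose a lens-shaped neighborhood of $z_0$. Take $\zeta\in C_c^\infty(V)$ equal to 1 near $z_0$. Take a smooth $\beta$, supported in the interior of $\{\zeta=1\}$, with $\beta(z_0)>0$. Since $p_2(dt)=1$, we can scale $\beta$ down so that $\theta=t+\beta$ satisfies $p_2(d\theta)>0$. Fix $b$ with $t(z_0)<b<\theta(z_0)$, and set

$$W=\{t<b<\theta\}.$$

This is an open neighborhood of $z_0$ on which $\zeta=1$.

Let $g\in C_c^\infty(W\cap Q_2)$. For $j=1,2$ let $v_j$ be the backward solution of $L^*v_j=g$ in $X_j=\overline{Q_j}\cap\overline C$ with zero boundary values. For $f\in C_c^\infty(\Gamma\times\mathbb R)$ the hypothesis says that $u_Q^f-u_R^f\in\mathcal N$, so $\int g\,u_Q^f=\int g\,u_R^f$ by (3). By (1) it follows that $\partial_\nu v_1=\partial_\nu v_2$ on $\Gamma\times\mathbb R$. Hence $v_1-v_2\in\mathcal N$, and (3) gives

$$v_1=v_2\quad\text{in }V\cap Q_2.\tag{5}$$

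The function $v_1$ is smooth in all of $V$, so we may consider $\zeta v_1$ inside the obstacle $X=Q_2^c$. It has compact support, and by (5) it vanishes on $\partial X$. Since $g=0$ on $X$,

$$L^*(\zeta v_1)=[L^*,\zeta]\,v_1\quad\text{in }X.$$

The right side vanishes where $\theta>b$, because $\theta=t$ on $\operatorname{supp}d\zeta$ and $v_1=0$ for $t>b$. By Theorem 2.1, $\zeta v_1=0$ in $X\cap\{\theta>b\}$, and in particular $v_1=0$ in $X\cap W$. So $dv_1=0$ on $W\cap\partial Q_2$, and by (5)

$$\partial_\nu v_2=0\quad\text{on }W\cap\partial Q_2.\tag{6}$$

Finally, choose $k\in C_c^\infty(W\cap\partial Q_2)$ with $k(z_0)=1$, and let $u$ be the forward solution of $Lu=0$ in $X_2$ with boundary values $k$. By (1) and (6), $\int g\,u=0$ for every $g\in C_c^\infty(W\cap Q_2)$. Thus $u=0$ in $W\cap Q_2$, whereas $u$ is continuous on $X_2$ and $u(z_0)=1$. This contradiction shows that $R=Q$. ∎

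**§3.2.** It remains to verify (4). With $H=A+aa^T\ge\delta I$ we have

$$p_2(\xi,\tau)=(\tau-a\cdot\xi)^2-\xi\cdot H\xi,$$

and so the dual form is given, for $q\in\mathbb R^n$, by

$$(q,1)\cdot B^{-1}(q,1)=1-|H^{-1/2}(q+a)|^2.$$

Therefore (iii) implies $|H^{-1/2}(\partial_t\Psi^t+a)|\le1-\delta/2$.

At a point $\Phi(y,t)\in Q\setminus\ell$, the chain rule shows that the nonzero covector $d\varphi=(\xi,\tau)$ annihilates $(q,1)$, where

$$q=\partial_t\Psi^t-\frac{2\epsilon t}{1+t^2}\,\partial_y\Psi^t\,\frac{y-y_0}{|y-y_0|}.$$

Thus $\tau=-q\cdot\xi$ and $\xi\ne0$. By (iv), $|q-\partial_t\Psi^t|\le\epsilon M$, so $|H^{-1/2}(q+a)|<1$ as soon as $2\epsilon M<\delta^{3/2}$. The Cauchy–Schwarz inequality then gives

$$p_2(d\varphi)=\big((q+a)\cdot\xi\big)^2-\xi\cdot H\xi<0,$$

which is (4).

**§3.3.** The same proof covers two variations of the hypotheses.

**1. Data on the whole cylinder.** Condition (ii) was used only to obtain (2). When $\Gamma$ is the whole sphere, it is therefore enough that each $\Psi^t$ map the sphere onto itself. This is the version applied to rigid bodies in [ER, §4.3].

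**2. Jacobians of linear growth.** Condition (iv) was used only in §3.2. Since $2|t|(1+|t|)\le3(1+t^2)$, it can be weakened to $\|\partial_y\Psi^t\|\le M(1+|t|)$.

For example, let $L=\partial_t^2-\Delta$ in the plane, identified with $\mathbb C$. Let a smooth body in $\{|y|<\rho_0\}$, $\rho_0<\rho$, with connected exterior, rotate about the origin through the angle $\alpha(t)$, where $\alpha(0)=0$ and $\rho\sup|\alpha'|<1$. Take a smooth $\kappa$ with values in $[0,1]$ which equals 1 on $[0,\rho_0]$ and is supported in $[0,\rho)$. Then $\Psi^t(y)=e^{i\kappa(|y|)\alpha(t)}y$ satisfies (i)–(iii) and the weakened form of (iv). So the rotating body is determined by data on any nonempty open arc $\Gamma$.

## References

[CS] Cooper, J. and Strauss, W., The leading singularity of a wave reflected by a moving boundary, J. Diff. Eq. **52** (1984), 175–203.

[ER] Eskin, G. and Ralston, J., On the determination of moving boundaries for hyperbolic equations, arXiv:0902.4497 (2009).

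[Hö] Hörmander, L., *The Analysis of Linear Partial Differential Operators*, III, Springer-Verlag, 1985.

[Is] Isakov, V., On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering data, Inverse Problems and Imaging **2** (2008), 151–165.

[J] John, F., On linear partial differential equations with analytic coefficients. Unique continuation of data, Comm. Pure Appl. Math. **2** (1949), 209–253.

[LL] Laurent, C. and Léautaud, M., Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, arXiv:1506.04254 (2015).

[LP] Lax, P. and Phillips, R., *Scattering Theory*, Academic Press, 1967.

[RZ] Robbiano, L. and Zuily, C., Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. **131** (1998), 493–539.

[St] Stefanov, P., Inverse scattering problem for moving obstacles, Math. Z. **207** (1991), 461–480.

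[T] Tataru, D., Unique continuation for operators with partially analytic coefficients, J. Math. Pures Appl. **78** (1999), 505–521.
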